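\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\def\O{\Omega}
\def\R{{\mathbb R}}
\def\g{\gamma}

\begin{document}

\title[Improved fractional Poincar\'e inequalities]
{An elementary proof of the improved Poincar\'e inequalities in fractional
Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weighted fractional Sobolev-Poincar\'e
inequalities of Drelichman and Dur\'an in John, $\beta$-John and
H\"older-$\alpha$ domains. It rests on one pointwise estimate and on the
inequalities of H\"older and Minkowski.
\end{abstract}
\maketitle

\section{Introduction}

Poincar\'e inequalities in a domain $\O\subset\R^n$ with rough boundary are
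naturally stated with powers of $d(x)=\operatorname{dist}(x,\partial\O)$ as
weights. For first order derivatives they read
$$
\inf_{c\in\R}\|f-c\|_{L^q(\O,d^a)}\le C\|\nabla f\|_{L^p(\O,d^b)},
$$
and the admissible exponents in John and $\beta$-John domains are studied in
\cite{HK,KM}. The fractional counterpart is
\begin{equation}
\label{main}
\inf_{c\in\R}\|f-c\|_{L^q(\O,d^a)}
\le C\left\{\int_\O\int_{|x-z|\le \frac{d(x)}2}
\frac{|f(z)-f(x)|^p}{|z-x|^{n+sp}}\,\delta(x,z)^b\,dz\,dx\right\}^{1/p}
\end{equation}
with $\delta(x,z)=\min\{d(x),d(z)\}$, and we always assume that
\begin{equation}
\label{range}
0<s<1,\qquad a\ge0,\qquad 1\le p\le q<\infty,\qquad
\frac1p-\frac1q\le\frac sn .
\end{equation}
The last condition means $q\le\frac{np}{n-sp}$ if $sp<n$, and is void otherwise.

The unweighted inequality in John domains is due to \cite{HV} and, for $p=1$,
to \cite{DIV}; it was extended to $\beta$-John domains in \cite{G}. The main
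theorem of Drelichman and Dur\'an \cite[Theorems 3.1 and 3.2]{DD} says that
\eqref{main} holds in every John domain in the sharp range
\begin{equation}
\label{b1}
b\le b_1:=\frac{(n+a)p}{q}+sp-n .
\end{equation}
They also give versions for $\beta$-John and H\"older-$\alpha$ domains.

The proof in \cite{DD} dominates $f$ by a Riesz potential and then splits into
cases. It uses the maximal theorem if $p=q$, the Hardy-Littlewood-Sobolev
theorem if $1<p<q$, and a weak type estimate followed by Maz'ya's truncation
method if $1=p<q$. This scheme is carried over to metric spaces in \cite{CDM}.
Other approaches combine a self-improvement theorem on cubes with a
local-to-global theorem for Boman chains \cite{MP}, use decompositions of
functions and Hardy operators on trees when $p=q$ \cite{HL,LO}, or go through
capacities and covering theorems \cite{X}. Related inequalities have recently
been derived from a boxing inequality \cite{HLLW} and from sparse domination
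\cite{LW}. Several of these works deal with more general weights, or with the
behaviour of the constant as $s\to1$, which we do not consider.

The purpose of this note is to prove \eqref{main} without any of those tools,
and without assuming a Sobolev inequality in balls or in $\R^n$. Let $h$ be the
fractional derivative of $f$ and let $u$ be a normalized version of $|f-c|$
(see Section 2). We show that, in any bounded domain and for any $m\ge1$,
$$
u(y)^q\le C\,h(y)^p\,d(y)^{b_1-a}
+C\Big(\int_{T(y)}u^{m-1}h\,d^{s-n}\,dx\Big)^{q/m},
$$
where $T(y)$ is a finite chain of balls joining $y$ to a fixed point. Since the
integrand has no singularity at $y$, this estimate can be integrated by
Minkowski's inequality. The theorem for John domains follows in a few lines,
with one argument for all $p$ and $q$.

The ideas that we combine are known. The first term comes from the proof of the
fractional Sobolev inequality in $\R^n$ attributed to Brezis (see \cite{P}), in
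which $u(y)$ is compared with its average over a single ball of suitable radius.
Chains of balls, and the splitting of points according to the size of the local
average, are used in \cite{HK,G,X} to estimate capacities. Applying a first order
estimate to a power of $u$ is the classical device of Gagliardo and Nirenberg,
and Section 4 uses Hedberg's way of splitting a potential \cite{He}. Our
contribution is to join the first three in a single pointwise inequality.

The method gives slightly more than \cite{DD}. In $\beta$-John domains we reach
the endpoint value of $b$ whenever $p<q$. For $p,\beta>1$ the endpoint was
conjectured in \cite{G,DD} and is listed as open in \cite{X}; we make no claim
about it when $p=q>1$ and $\beta>1$. In H\"older-$\alpha$ domains we allow $p=1$
and $a>0$ (for weighted results with $p=q$, see \cite{LO}).

Section 2 fixes the notation and contains two elementary lemmas. The pointwise
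estimate and the main theorem are proved in Section 3. Sections 4 and 5 treat
$\beta$-John and H\"older-$\alpha$ domains, respectively.

\section{Notation and preliminaries}

We fix a bounded domain $\O\subset\R^n$, $n\ge2$, containing the origin, and
parameters satisfying \eqref{range}. We write $d\mu=d(x)^a\,dx$ and
$\frac1{p'}=1-\frac1p$, and $g_E$ is the Lebesgue average of $g$ over $E$.
Constants $C$ may depend on $\O$ and on the exponents, but never on functions,
points or radii. Since $d$ is bounded, if \eqref{main} holds for some $b$ then it
holds for all smaller ones.

For $x\in\O$ let $B_x$ be the open ball $B(x,d(x)/10)$, so that
\begin{equation}
\label{comparable}
\tfrac{9}{10}d(x)\le d(z)\le\tfrac{11}{10}d(x)\qquad\mbox{for }z\in B_x .
\end{equation}
Given $f\in C(\O)$ we set
$$
h(x)=\Big(\int_{|x-z|\le \frac{d(x)}2}\frac{|f(z)-f(x)|^p}{|z-x|^{n+sp}}\,dz
\Big)^{1/p},\qquad
H=\Big(\int_\O h^p d^b\,dx\Big)^{1/p}.
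$$
In this region $d(x)/2\le\delta(x,z)\le d(x)$, so the right-hand side of
\eqref{main} is comparable to $H$. We may suppose that $H<\infty$.

For $M>0$ let
$$
u=\min\{|f-f_{B_0}|,M\},
$$
and note that $|u(x)-u(z)|\le|f(x)-f(z)|$. The only role of $M$ is to make
$\|u\|_{L^q(\mu)}$ finite. By monotone convergence, \eqref{main} follows if
$\|u\|_{L^q(\mu)}\le CH$ with $C$ independent of $M$. When this norm is not zero
we can divide $f$ and $M$ by it. Therefore, \emph{we assume from now on that}
\begin{equation}
\label{normal}
\int_\O u^q\,d\mu=1,
\end{equation}
\emph{and to prove \eqref{main} we have to show that $H\ge1/C$.}

\begin{lemma}
\label{averages}
If $x\in\O$ and $0<r\le d(x)/2$, then
\begin{equation}
\label{av1}
\int_{B(x,r)}|f(x)-f(z)|\,dz\le Cr^{n+s}h(x).
\end{equation}
If $B_v\cap B_w\ne\emptyset$ and $x\in B_v$, then
\begin{equation}
\label{av2}
\frac1{|B_w|}\int_{B_w}|f(x)-f(z)|\,dz\le C\,d(x)^s h(x).
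\end{equation}
\end{lemma}

\begin{proof}
By H\"older's inequality, the integral in \eqref{av1} is at most
$r^{\frac np+s}h(x)|B(x,r)|^{1/p'}$. In the second statement $d(x)$, $d(v)$ and
$d(w)$ are comparable by \eqref{comparable}, and every $z\in B_w$ satisfies
$$
|x-z|\le\tfrac15\big(d(v)+d(w)\big)\le\tfrac49d(v)\le\tfrac{40}{81}d(x)
<\tfrac12d(x).
$$
So \eqref{av2} follows from \eqref{av1} with $r=d(x)/2$.
\end{proof}

\begin{lemma}
\label{chain}
On any curve joining $y$ to $0$ in $\O$ there are points
$x_0=y,x_1,\dots,x_k=0$ such that $B_{x_i}\cap B_{x_{i+1}}\ne\emptyset$ for
$i<k$, and no point lies in more than two of the balls $B_{x_i}$.
\end{lemma}

\begin{proof}
Since $d$ has a positive minimum on the curve, a fine partition gives points with
the first property. Choose such points with $k$ minimal. If $B_{x_i}$ met
$B_{x_j}$ with $j>i+1$, we could delete the points in between. Hence only
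consecutive balls meet.
\end{proof}

Once a curve from $y$ to $0$ has been chosen, we fix such a chain and put
$$
T(y)=B_{x_0}\cup\dots\cup B_{x_k}.
$$

\begin{defi}
Let $\beta\ge1$. We call $\O$ a \emph{$\beta$-John domain} if there are
$\lambda,K>0$ such that for each $y\in\O$ there is a $K$-Lipschitz curve
$\g_y:[0,1]\to\O$ with
$$
\g_y(0)=y,\qquad \g_y(1)=0,\qquad d(\g_y(t))\ge\lambda t^\beta .
$$
A \emph{John domain} is a $1$-John domain.
\end{defi}

The additional condition on the length of $\g_y$ inside balls that appears in
\cite{DD} will not be needed. In a $\beta$-John domain we build $T(y)$ on $\g_y$.
If $x\in T(y)$, then $x\in B_{\g_y(t)}$ for some $t$. Thus
$\lambda t^\beta\le d(\g_y(t))\le\frac{10}9d(x)$, and
$|x-y|\le d(x)+Kt\le C_1d(x)^{1/\beta}$ for a constant $C_1$. Let
$$
S(x)=\{y\in\O:\ |x-y|\le C_1d(x)^{1/\beta}\}.
$$
For $y\in S(x)$ we have $d(y)\le d(x)+|x-y|\le Cd(x)^{1/\beta}$. As $a\ge0$, we
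obtain
\begin{equation}
\label{shadow}
x\in T(y)\ \Longrightarrow\ y\in S(x),\qquad\qquad
\mu(S(x))\le C\,d(x)^{\frac{n+a}\beta}.
\end{equation}

\section{The case of John domains}

We begin with the pointwise estimate, which requires no regularity of $\O$ and
holds for any choice of the curves.

\begin{prop}
\label{pointwise}
Let $m\ge1$ and $b\le b_1$, and assume \eqref{normal}. Set
$F=u^{m-1}h\,d^{s-n}$, where $u^0=1$. Then, for every $y\in\O$,
\begin{equation}
\label{key}
u(y)^q\le C\,h(y)^p\,d(y)^{b-a}+C\Big(\int_{T(y)}F\,dx\Big)^{q/m}.
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $u(y)>2u_{B_y}$. The average $u_{B(y,r)}$ is continuous in $r$
and tends to $u(y)$ as $r\to0$, so it equals $u(y)/2$ for some $0<r<d(y)/10$. For
this $r$, by \eqref{av1}, and by H\"older's inequality and \eqref{normal},
\begin{align*}
u(y)&=2\big(u(y)-u_{B(y,r)}\big)\le Cr^sh(y),\\
u(y)^q&=2^q\big(u_{B(y,r)}\big)^q\le Cr^{-n}d(y)^{-a}.
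\end{align*}
We raise these inequalities to the powers $p$ and $1-\frac pq$ and multiply them:
$$
u(y)^q\le C\,h(y)^p\,r^{sp-n(1-\frac pq)}\,d(y)^{-a(1-\frac pq)} .
$$
The exponent of $r$ is nonnegative by \eqref{range}, so we may replace $r$ by
$d(y)$. This gives $u(y)^q\le Ch(y)^pd(y)^{b_1-a}\le Ch(y)^pd(y)^{b-a}$.

Suppose now that $u(y)\le2u_{B_y}$, and let $g=u^m$. Then $g(y)\le2^mg_{B_y}$ by
H\"older's inequality. By convexity of $t\mapsto t^m$,
$$
g(x)-g(z)\le m\,u(x)^{m-1}\big(u(x)-u(z)\big)\le m\,u(x)^{m-1}|f(x)-f(z)|.
$$
We average over $z\in B_{x_{i+1}}$, using \eqref{av2}, and then over
$x\in B_{x_i}$. Since $|B_{x_i}|$ is comparable to $d(x)^n$, we get
$$
g_{B_{x_i}}-g_{B_{x_{i+1}}}\le C\int_{B_{x_i}}F\,dx,\qquad 0\le i<k .
$$
On the last ball $B_{x_k}=B_0$ we have $u\le|f-f_{B_0}|\le Cd^sh$, again by
\eqref{av2}, and so $g_{B_{x_k}}\le C\int_{B_{x_k}}F\,dx$. Adding these $k+1$
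inequalities, and recalling that each point lies in at most two balls, we find
$$
u(y)^m\le2^mg_{B_y}\le C\int_{T(y)}F\,dx .
$$
Thus \eqref{key} holds in both cases.
\end{proof}

\begin{theorem}
\label{John}
Let $\O$ be a John domain, assume \eqref{range}, and let
$b\le\frac{(n+a)p}{q}+sp-n$. Then \eqref{main} holds for every $f\in C(\O)$.
\end{theorem}

\begin{proof}
We may take $b=b_1$. Let $\theta=\frac1q+\frac1{p'}\in(0,1]$ and
$m=q\theta=1+\frac q{p'}$, and observe that
\begin{equation}
\label{exponents}
s-n+(n+a)\theta=\frac a{p'}+\frac bp .
\end{equation}
By \eqref{shadow},
$$
\int_{T(y)}F\,dx\le V(y):=\int_\O F(x)\chi_{S(x)}(y)\,dx .
$$
Minkowski's integral inequality, \eqref{shadow} and \eqref{exponents} give
\begin{align*}
\|V\|_{L^{1/\theta}(\mu)}
&\le\int_\O F(x)\,\mu(S(x))^\theta\,dx
\le C\int_\O u^{q/p'}h\,d^{s-n+(n+a)\theta}\,dx\\
&=C\int_\O(u^qd^a)^{1/p'}(h^pd^b)^{1/p}\,dx\le CH,
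\end{align*}
where the last step is H\"older's inequality together with \eqref{normal}.
Integrating \eqref{key} with respect to $\mu$ we arrive at
$1\le CH^p+CH^{1/\theta}$. Hence $H\ge1/C$, as required.
\end{proof}

\begin{remark}
\label{general}
The John condition entered only through \eqref{shadow}. Let $\O$ be any bounded
domain, and suppose that curves and sets $S(x)\subset\O$ have been chosen, with
$\chi_{S(x)}(y)$ measurable in $(x,y)$, so that for some $\sigma\ge0$
$$
x\in T(y)\ \Longrightarrow\ y\in S(x),\qquad\qquad
\mu(S(x))\le C\,d(x)^{n+a-\sigma}.
$$
Then \eqref{main} holds for $b\le b_1-p\theta\sigma$. Indeed, for
$b=b_1-p\theta\sigma$ we have $s-n+(n+a-\sigma)\theta=\frac a{p'}+\frac bp$, and
the proof is the same with this identity in place of \eqref{exponents}.
\end{remark}

\begin{remark}
Continuity of $f$ was used only to ensure that $u_{B(y,r)}\to u(y)$. For
$f\in L^1_{loc}(\O)$ this is true at almost every $y$, so all our theorems hold
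for such $f$.
\end{remark}

\section{The case of $\beta$-John domains}

When $\beta>1$ a chain may contain many balls of the same size. The next lemma
controls their total volume.

\begin{lemma}
\label{volume}
If $\O$ is a $\beta$-John domain, $y\in\O$ and $R>0$, then
$$
|\{x\in T(y):\ d(x)\le R^\beta\}|\le CR^{1+\beta(n-1)} .
$$
\end{lemma}

\begin{proof}
Let $J_i=\{t\in[0,1]:\g_y(t)\in B_{x_i}\}$. As $\g_y$ is $K$-Lipschitz and passes
through $x_i$, we have $|J_i|\ge\min\{1,d(x_i)/(10K)\}\ge d(x_i)/C$. Consider the
indices $i$ for which $B_{x_i}$ meets $\{d\le R^\beta\}$. For them
$d\le2R^\beta$ on $B_{x_i}$, so $J_i\subset[0,CR]$ by the $\beta$-John condition.
No $t$ belongs to more than two of the $J_i$, and summing over these indices we
get
$$
\sum_i|B_{x_i}|\le CR^{\beta(n-1)}\sum_i|J_i|\le CR^{1+\beta(n-1)},
$$
which proves the lemma.
\end{proof}

\begin{theorem}
\label{betaJohn}
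Let $\O$ be a $\beta$-John domain, assume \eqref{range}, and let
$$
b\le b_\beta:=\frac{(n+a)p}{q\beta}+\frac{p-1}\beta+sp-p+1-n,
$$
with strict inequality if $p=q>1$. Then \eqref{main} holds for every
$f\in C(\O)$.
\end{theorem}

\begin{proof}
Write $\kappa=n+a$. If $p=1$, the result is Remark \ref{general} with
$\sigma=\kappa(1-\frac1\beta)$, by \eqref{shadow}.

Let $1<p<q$. We may take $b=b_\beta$, which is at most $b_1$ and satisfies
\begin{equation}
\label{exponents2}
\beta\Big(s-n-\frac bp\Big)+\frac{1+\beta(n-1)}{p'}=-\frac\kappa q .
\end{equation}
Define
$$
G(y)=\int_\O h(x)^pd(x)^{b-\frac\kappa\beta}\chi_{S(x)}(y)\,dx .
$$
By Fubini's theorem and \eqref{shadow}, $\int_\O G\,d\mu\le CH^p$. Fix $y$ with
$G(y)<\infty$ and split $T(y)$ into the sets
$$
A_R=\{x\in T(y):\ R/2<d(x)^{1/\beta}\le R\},\qquad R=2^j,\ j\in{\mathbb Z}.
$$
H\"older's inequality, Lemma \ref{volume}, \eqref{exponents2} and \eqref{shadow}
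give
\begin{align*}
\int_{A_R}h\,d^{s-n}\,dx
&\le CR^{\beta(s-n-\frac bp)}|A_R|^{1/p'}\Big(\int_{A_R}h^pd^b\,dx\Big)^{1/p}\\
&\le CR^{-\kappa/q}\min\big\{H,\ R^{\kappa/p}G(y)^{1/p}\big\}.
\end{align*}
If $G(y)>0$, define $R_0$ by $R_0^\kappa=H^p/G(y)$. Since $p<q$, the sums over
$R>R_0$ and over $R\le R_0$ are convergent geometric series, each bounded by
$CR_0^{-\kappa/q}H$. Therefore
$$
\Big(\int_{T(y)}h\,d^{s-n}\,dx\Big)^q\le CH^{q-p}G(y),
$$
and this is also true if $G(y)=0$, since then all the terms vanish. Integrating
\eqref{key} with $m=1$ with respect to $\mu$, we obtain $1\le CH^p+CH^q$, so
$H\ge1/C$.

Finally, let $p=q>1$ and $b<b_\beta$. Both this inequality and \eqref{range}
persist if $q$ is slightly increased. As $\mu(\O)<\infty$, the result follows
from the previous case and H\"older's inequality.
\end{proof}

\begin{remark}
Theorem \ref{betaJohn} contains \cite[Theorems 4.1 and 4.2]{DD}. In the arXiv
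version of those statements, and of \cite[Theorem 5.1]{DD}, the upper bound for
$q$ is printed as $\frac{n-p}{n-sp}$; we read it as the larger number
$\frac{np}{n-sp}$. For examples showing that $b_\beta$ cannot be increased, see
\cite[Theorem 4.3]{DD}.
\end{remark}

\section{The case of H\"older-$\alpha$ domains}

Let $0<\alpha\le1$. We call $\O$ a \emph{H\"older-$\alpha$ domain} if for each
$\xi\in\partial\O$ there are $r>0$, orthonormal coordinates $x=(x',x_n)$ and a
H\"older-$\alpha$ function $\varphi$ on $\R^{n-1}$ such that $\O$ coincides in
$B(\xi,4r)$ with $E=\{x_n>\varphi(x')\}$. Here the curves can start with a
straight segment. This makes the sets $S(x)$ thin, and the result follows from
Remark \ref{general}.

\begin{theorem}
\label{Holder}
Let $\O$ be a H\"older-$\alpha$ domain, assume \eqref{range}, and let
$$
b\le p(s-n)+p(n-1+\alpha)\Big(1+\frac1q-\frac1p\Big)+\frac{ap}q .
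$$
Then \eqref{main} holds for every $f\in C(\O)$.
\end{theorem}

\begin{proof}
Let $\xi,r,\varphi,E$ be as in the definition. In $\O\cap B(\xi,2r)$ the function
$d$ equals the distance to $\R^n\setminus E$, because both distances are less
than $2r$ and $\O$ coincides with $E$ in $B(\xi,4r)$. Let $y\in\O\cap B(\xi,r)$
and $w=(y',y_n+t)$ with $0\le t\le r$. Then $w\in\O\cap B(\xi,2r)$, and
\begin{equation}
\label{segment}
d(y)\le d(w),\qquad t\le Cd(w)^\alpha .
\end{equation}
The first inequality holds because upward translations map $E$ into itself. For
the second, take $z\notin E$ with $|z-w|=d(w)$ and note that
$$
t<w_n-\varphi(w')\le(w_n-z_n)+\big(\varphi(z')-\varphi(w')\big)
\le Cd(w)^\alpha .
$$

Cover $\partial\O$ by finitely many of the balls $B(\xi,r)$. The points of $\O$
outside these balls stay away from $\partial\O$, and by \eqref{segment} so do the
endpoints $(y',y_n+r)$. Hence all of them lie in a compact path-connected set
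$Q\subset\O$ containing $0$. If $y$ belongs to one of the balls, we join it to
$0$ by the segment ending at $(y',y_n+r)$ followed by a curve in $Q$. Otherwise
we use a curve in $Q$.

Let $x\in T(y)$, so that $x\in B_w$ for a point $w$ of this curve. If $w$ is on
the segment, then \eqref{comparable} and \eqref{segment} give, in the
corresponding coordinates,
\begin{equation}
\label{box}
d(y)\le C_2d(x),\qquad|x'-y'|\le C_2d(x),\qquad|x_n-y_n|\le C_2d(x)^\alpha .
\end{equation}
If $w\in Q$, then $d(x)$ is bounded below, and \eqref{box} holds in any of the
coordinate systems once $C_2$ is large enough. Let $S(x)$ be the set of $y\in\O$
that satisfy \eqref{box} in at least one of the finitely many systems. Then
$\mu(S(x))\le Cd(x)^{a+n-1+\alpha}$, so Remark \ref{general} applies with
$\sigma=1-\alpha$. It gives \eqref{main} for $b\le b_1-p\theta(1-\alpha)$, which
is the stated range.
\end{proof}

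For $a=0$ and $p>1$ this is \cite[Theorem 5.1]{DD}, where the bound on $b$ is
optimal by \cite[Theorem 5.2]{DD}.

\end{document}
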